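\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\e}{\mathsf{e}}
\newcommand{\hoe}{\mathsf{hoe}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\uMap}{\underline{\mathrm{Map}}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Spec}{\operatorname{Spec}}
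\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ash}{\textup{!`}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathfrak{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\title{\sc On the $(n+2)$-algebra structure on the operadic deformation complex $\Def(E_n\to E_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{center}\parbox{4.7in}{{\sc Abstract.}
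By results of Shoikhet and of Calaque and Willwacher, the complex $\Def(\e_n\to\cP)[-n]$ is a homotopy $(n+1)$-algebra in characteristic $0$. We prove that the shifted deformation complex of the identity map of the little $n$-discs operad is an $(n+2)$-algebra, over any commutative ring and over the sphere spectrum. In characteristic $0$ we show that, for every $\cP$, an $(n+2)$-algebra generated by the derivations of $\cP$ acts on $\Def(\e_n\to\cP)[-n]$. For the identity map, this identifies the complex with the completed enveloping $(n+2)$-algebra of the extended Kontsevich graph complex.

We also show that no $(n+2)$-algebra structure extending the cup product has the commutator of derivations as its bracket. We compute the commutator on the whole cohomology. It is a Jacobi bracket, which differs from the Poisson bracket by an explicit term.}
\end{center}}

\section{Introduction}

\subsection{}
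Let $E_n$ be the little $n$-discs operad, $\e_n$ its homology over a field of characteristic $0$, and $\hoe_n$ the Koszul resolution of $\e_n$. Generalizing a theorem of Tamarkin [T], Shoikhet proved that for $n\ge2$ and any map of operads $\e_n\to\cP$, the complex $\Def(\e_n\to\cP)[-n]$ is a homotopy $(n+1)$-algebra whose bracket is the convolution bracket [Sh, Theorem 1.1]; see also [CW]. Right after this theorem he announces, without proof, that for the identity map of $\e_n$ one gets a homotopy $(n+2)$-algebra. We prove this statement, and we remove the assumption on the ground ring.

Let $\kk$ be a commutative ring or, more generally, an $E_\infty$-ring. Call a topological operad $P$ {\it finite reduced} if $P(0)$ and $P(1)$ are contractible and each $P(r)$ has the homotopy type of a finite complex. The operads $E_m$ are examples. Write $\kk[P]$ for the operad of chains. For a map $E_n\to P$, put
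$$
\ZZ(P)=\kk\oplus\Def(\kk[E_n]\to\kk[P])[-n].
$$
This is the center of an $E_n$-algebra, so it is an $E_{n+1}$-algebra by the work of Lurie and Francis; see Section \ref{secdef}.

\begin{theorem}\label{thm1}
Let $n\ge1$, and let $\kk$ be any commutative ring or $E_\infty$-ring.
\begin{itemize}
\item[(i)] The $E_{n+1}$-algebra structure on $\ZZ(E_n)$ extends to an augmented $E_{n+2}$-algebra structure. In particular,
$$\Def(\kk[E_n]\xrightarrow{\id}\kk[E_n])[-n]$$
is a non-unital $E_{n+2}$-algebra.
\item[(ii)] For every map from $E_n$ to a finite reduced operad $P$, the algebra $\ZZ(P)$ is a module over $\ZZ(E_n)$ in the category of $E_{n+1}$-algebras.
\item[(iii)] If $n\ge2$ and $\kk$ is a field of characteristic $0$, the structure constructed in (i) does not extend to an $E_{n+3}$-algebra structure.
\end{itemize}
\end{theorem}

\subsection{}
Now let $n\ge2$ and let $\kk$ be a field of characteristic $0$. In this case we can treat arbitrary dg operads $\cP$, and we work with the $(n+1)$-algebra structure of [T], [Sh], [CW].

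For a dg Lie algebra $\mathfrak h$, the non-unital symmetric algebra $\Sym^+(\mathfrak h[-n-1])$ is an $\e_{n+2}$-algebra. Its bracket $\{-,-\}$ extends that of $\mathfrak h$ by the Leibniz rule. Let $\GC_n^2$ be the Kontsevich complex of connected graphs with vertices of valence at least $2$, and put
$$
\g=\kk L\ltimes\GC_n^2,
$$
where $L$ multiplies a graph by its loop order. The words ``acts'' and ``restriction'' in the next theorem are explained in Definition \ref{defact}.

\begin{theorem}\label{thm2}
\begin{itemize}
\item[(i)] For any dg operad $\cP$ and any map $\hoe_n\to\cP$, the $(n+2)$-algebra $\Sym^+(\Der(\cP)[-n-1])$ acts on the homotopy $(n+1)$-algebra $\Def(\hoe_n\to\cP)[-n]$. The action extends the natural map $\Der(\cP)\to\Def(\hoe_n\to\cP)[1]$.
\item[(ii)] The homotopy $(n+1)$-algebra $\Def(\e_n\xrightarrow{\id}\e_n)[-n]$ is the restriction of the completed $(n+2)$-algebra $\widehat{\Sym}{}^+(\g[-n-1])$.
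\end{itemize}
\end{theorem}

Let $H$ be the cohomology of $\Def(\e_n\xrightarrow{\id}\e_n)[-n]$. Then $H[n+1]$ is the cohomology of $\Der(\hoe_n)$ modulo one central class. So the commutator of derivations gives a bracket $[-,-]$ of degree $-n-1$ on $H$. The full analogue of [Sh, Theorem 1.1] would say that this is the bracket of the $(n+2)$-algebra. That statement is false, and the following theorem gives the exact correction.

We identify $H$ with $\widehat{\Sym}{}^+(H(\g)[-n-1])$ by Theorem \ref{thm2}(ii). Let $\overrightarrow{\partial}$ and $\overleftarrow{\partial}$ be the left and right derivatives with respect to $L$; they vanish on $H(\GC_n^2)$.

\begin{theorem}\label{thm3}
For $x,y\in H$ of polynomial degrees $p$ and $q$, one has
\begin{equation}\label{jacobi}
[x,y]=\{x,y\}+(p-1)\,x\cdot(\overrightarrow{\partial}y)-(q-1)\,(x\overleftarrow{\partial})\cdot y .
\end{equation}
In particular, the two brackets agree on $\widehat{\Sym}{}^+(H(\GC_n^2)[-n-1])$. There is no homotopy $(n+2)$-algebra structure on $\Def(\e_n\xrightarrow{\id}\e_n)[-n]$ that induces both the cup product and the commutator on $H$.
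\end{theorem}

For example, if $n$ is odd, the powers of $L$ satisfy the Witt relations $[L^p,L^q]=(p-q)L^{p+q-1}$.

\begin{remark}
Theorem \ref{thm3} concerns cohomology. We do not prove that \eqref{jacobi} lifts to an $L_\infty$ quasi-isomorphism. Also, Theorems \ref{thm1} and \ref{thm2} extend the two known constructions of the $(n+1)$-algebra structure separately. We neither use nor prove a general comparison of these constructions.
\end{remark}

\subsection{}
The $E_{n+1}$-structure over a general base is due to Lurie [L1] and Francis [F]. Harpaz and Hoang [HH] express the deformation complex of the dg operad $E_n$ through its Hochschild complex. We have not found a proof of Shoikhet's announcement in the literature.

Willwacher [W] computed $H$ as a symmetric algebra, and we use his theorem. He also showed that $H(\g)$ is a Lie subalgebra of $H[n+1]$, and explicitly left aside the bracket on the rest of $H$; see the remark after [W, Theorem 1.3]. Theorem \ref{thm3} determines this bracket.

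Theorem \ref{thm1} is a linear counterpart of the delooping theorems of Boavida de Brito and Weiss [BW] and of Ducoulombier and Turchin [DT]; see also [KK]. The relation between centers and iterated loops of automorphism groups goes back to [L1, Section 5.3.2] and [F]; see also [Fa]. Our Proposition \ref{propdeloop} is a form of these results for diagrams of spaces. The passage to $\kk$-modules is Proposition \ref{propbase}.

\subsection{}
We describe the methods briefly. Right modules over the target operad are used as in [Sh], to turn a map of operads into an $E_n$-algebra. For the identity map, and in spaces, the center of this algebra is the $(n+1)$-fold loop space of the monoid of endomorphisms of $E_n$. So it is an $E_{n+2}$-space. However, the center is a limit, and chains do not commute with limits.

We therefore replace each space $P(r)$ by the spectrum of its algebra of cochains, in the spirit of To\"en's affine stacks [To]. The center is built by totalizations alone, and linearization does commute with totalizations of affine objects. No convergence condition is needed, which is why $\kk$ can be arbitrary.

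Theorem \ref{thm2} comes from the observation that Tamarkin's structure is the twist of a structure which does not depend on the map $\hoe_n\to\cP$. The resulting action forces the commutator to satisfy the identity of Hertling and Manin [HM]; the way we derive it is modelled on the coisotropic spectral covers of [HMT]. This reduces Theorem \ref{thm3} to the case $p=1$, which follows from the Hopf structure on the operad of graphs. Brackets of the form \eqref{jacobi} are known in geometry as linear Jacobi structures [IM].

\subsection{Organisation of the paper}
Section 2 states the results that we quote. In Section 3 we compute the center over an affine base. In Section 4 we construct the action of the derivations of $\cP$. Section 5 compares the commutator with the cup product. The three theorems are proved in Section 6.

\section{Preliminaries}

\subsection{Centers}
In Sections 2.1--2.3, 3, 6.1 and 6.2, categories and operads are $\infty$-categories and $\infty$-operads, and $\cS$ is the category of spaces. A {\it tensor category} is a presentable symmetric monoidal category whose product preserves colimits in each variable. A {\it tensor functor} is a symmetric monoidal functor which preserves colimits. We write $\Alg_n(\cC)$ for the category of unital $E_n$-algebras. By additivity, $\Alg_{n+1}(\cC)\simeq\Alg_1(\Alg_n(\cC))$ [L1, Theorem 5.1.2.2].

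A tensor functor $\cW\to\cC$ makes $\cC$ enriched over $\cW$, with morphism objects $\uHom(-,-)$. For $A\in\Alg_n(\cC)$, let $\ZZ_\cW(A)\in\Alg_{n+1}(\cW)$ be the image of the center of $A$ under the right adjoint $\cC\to\cW$. We need three facts from [L1, Sections 5.3.1 and 7.3.5] and [F, Sections 2 and 3].

\begin{itemize}
\item[(Z1)] $\ZZ_\cW(A)$ is final among the associative algebras in $\Alg_n(\cW)$ acting on $A$. For $B\in\Alg_n(\cW)$, the action identifies maps of $E_n$-algebras $B\to\ZZ_\cW(A)$ with maps of $E_n$-algebras $B\otimes A\to A$ under $A$.

\item[(Z2)] The $E_n$-modules over $A$ are the left modules over $U=\int_{S^{n-1}\times\mathbb R}A$. The action identifies the object $\ZZ_\cW(A)$ with $\uHom_U(A,A)$, and its associative product with composition. By excision, $U=U_{n-1}$, where $U_{-1}=\one$ and $U_j\simeq A\otimes_{U_{j-1}}A$.

\item[(Z3)] For $\cW=\Mod_\kk$ there is a fiber sequence
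$$\Der(A,A)[-n]\to\ZZ_\cW(A)\to\uHom(\one,A).$$
Here $\Der$ denotes derived $E_n$-derivations, and the second map is evaluation on the unit.
\end{itemize}

\subsection{Right modules and the deformation complex}\label{secdef}
Let $P$ be a finite reduced operad with a map $E_n\to P$, and let $\Env(P)$ be its symmetric monoidal envelope. For a tensor category $\cW$, the right $P$-modules in $\cW$ form the tensor category
$$\cM_\cW=\Fun(\Env(P)^\op,\cW),$$
with the Day convolution. The module $A_\cW\colon r\mapsto P(r)\otimes\one$ is a $P$-algebra, hence an $E_n$-algebra. By the Yoneda lemma,
\begin{equation}\label{yoneda}
\uHom(A_\cW^{\otimes r},M)\simeq M(r).
\end{equation}
For $\cW=\Mod_\kk$ we write $A_\kk$ and $\ZZ_\kk$. The endomorphism operad of $A_\kk$ is $\kk[P]$. As in [Sh, Section 4.3], the deformation complex is
$$\Def(\kk[E_n]\to\kk[P])=\Der(A_\kk,A_\kk).$$
Since $A_\kk(0)=\kk$, the unit splits the sequence (Z3), and $\ZZ_\kk(A_\kk)=\ZZ(P)$.

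The paper [Sh] uses non-unital algebras. This does not change the derivations. Indeed, a non-unital section of a square-zero extension $A\oplus M\to A$ sends $1$ to a homotopy idempotent $(1,m)$. Then $2m=m$, so $m=0$, and [L1, Theorem 5.4.4.5] applies. Thus in characteristic $0$ the formality of $E_n$ identifies our complex with that of [Sh].

\subsection{Delooping}\label{secGH}
We use the following results of Gepner and Haugseng [GH, Sections 5.7 and 6.3]. For a tensor category $\cM$, the $\cM$-enriched $(\infty,n)$-categories form a tensor category $\Cat_n(\cM)$. There is a fully faithful symmetric monoidal functor, natural in $\cM$,
$$\BB^n\colon\Alg_n(\cM)\to\Cat_n(\cM)_{\one/}.$$
The space of objects $\Map(\one,\BB^nA)$ is the $n$-fold delooping of the group of units of $\Map(\one,A)$. For pointed $(n-1)$-connected spaces $X$ one has $\BB^n(\Omega^nX\otimes\one)\simeq X\otimes\one$, compatibly with products.

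\subsection{Tamarkin's structure}\label{secT}
In Sections 2.4, 2.5, 4, 5, 6.3 and 6.4, we assume that $n\ge2$ and that $\kk$ is a field of characteristic $0$. There we use ordinary dg operads with cohomological grading. We denote by $\mu$ and $\lambda$ the product and the bracket in $\e_n(2)$.

A map $\hoe_n\to\cP$ is a Maurer--Cartan element $\alpha$ of the convolution pre-Lie algebra
$$V=\prod_{N\ge1}\Hom_{\Sigma_N}(\e_n^\ash(N),\cP(N)),$$
with product $\star$ and internal differential $d_0$. The deformation complex is $(V,d_0+[\alpha,-])$. Write $Z$ for its shift by $[-n]$. By the Koszul self-duality of $\e_n$,
\begin{equation}\label{free}
Z=\prod_{N\ge1}\big(\e_n(N)\otimes\cP(N)\otimes\kk[-n]^{\otimes N}\big)^{\Sigma_N}.
\end{equation}
So, as a graded space, $Z$ is the completed free algebra on one generator over the level-wise product $\e_n\otimes\cP$. We recall three facts from [T], [Sh, Sections 5 and 6] and [CW, Sections 3 and 4].

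\begin{itemize}
\item[(T1)] $Z$ is a $\hoe_{n+1}$-algebra, naturally in $\cP$. Its bar coalgebra is the Chevalley--Eilenberg complex of a shifted Lie bialgebra $\mathfrak b$, which is cofree on $V$ as a Lie coalgebra. The bracket and the cobracket of $\mathfrak b$ are natural in $\cP$ and do not depend on $\alpha$. The differential of $\mathfrak b$ is $d_0+[\alpha,-]$.

\item[(T2)] The commutative product of this structure is called the cup product. If $\hoe_n\to\cP$ factors through $\e_n$, then $\alpha$ corresponds to $\mu\otimes\lambda+\lambda\otimes\mu$, and the cup product is the operation $\mu\otimes\mu$ on \eqref{free}.

\item[(T3)] For any $\hoe_{n+1}$-algebra $Z$, let $\CH(Z)[n+1]$ be the dg Lie algebra of coderivations of its counital bar coalgebra. Then $\CH(Z)$ is an algebra over the higher brace operad $\Br_{n+2}$, and there are maps
\begin{equation}\label{incl}
\hoe_{n+1}\longrightarrow\Br_{n+2}\xleftarrow{\ \sim\ }\hoe_{n+2}.
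\end{equation}
The Lie part of the resulting $\hoe_{n+2}$-structure is the commutator of coderivations. Taking the constant term gives a map of $\hoe_{n+1}$-algebras $\varepsilon\colon\CH(Z)\to Z$. It preserves cup products, and its kernel is a dg Lie subalgebra.
\end{itemize}
In the formulas of [CW], the description of the differential in (T1) says that the black corollas are the white ones with $\alpha$ substituted at the root.

\begin{defn}\label{defact}
An {\it action} of a homotopy $(n+2)$-algebra $B$ on $Z$ is a morphism $\phi\colon B\to\CH(Z)$ in the homotopy category of $\hoe_{n+2}$-algebras (compare [MS]). We say that it {\it extends} a map from a subcomplex of $B$ to $Z$ if $\varepsilon\phi$ does. The {\it restriction} of $B$ is the homotopy $(n+1)$-algebra obtained from $B$ through \eqref{incl}.
\end{defn}

By (T3), if $\varepsilon\phi$ is a quasi-isomorphism, then $Z$ is equivalent to the restriction of $B$.

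\subsection{Weights and graphs}\label{secgraphs}

\subsubsection{}
A {\it weighted} complex is a direct sum of complexes $M=\bigoplus_{w\in\mathbb Z}M_w$. Duals, Homs and products of weighted complexes are the sums of their homogeneous parts. The {\it completion} $\widehat M$ consists, in each degree, of the series whose weights are bounded below. Completion is exact and lax symmetric monoidal.

Give the target operad $\e_n$ the weight which counts brackets, and normalize the weight on $\Def(\e_n\to\e_n)$ so that $\alpha$ has weight $0$. The part of arity $N$ and weight $w$ then lies in degree $N-1-(n-1)w$. Hence $\Def(\e_n\to\e_n)$ is the completion of its weighted version, and in each degree the filtrations by arity and by weight define the same topology. The constructions of Section \ref{secT} are homogeneous: brackets have weight $0$, and cup products have weight $-1$.

\subsubsection{}
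Let $\cG$ be Kontsevich's operad of graphs, with internal vertices of valence at least $2$ and with an external vertex in every component. The weight of a graph is the number of edges minus the number of internal vertices. We use the weighted versions of $\cG$ and $\g$; the weight on $\g$ is the loop order. The following facts are from [W], [FTW] and [FW2].

\begin{itemize}
\item[(G1)] $\cG$ is a cocommutative dg Hopf operad with $\cG(0)=\kk$, and $\e_n\to\cG$ is a quasi-isomorphism of Hopf operads. The weights are non-negative, and weight $0$ is spanned by the graphs without edges. Each $\cG(N)_w$ is bounded below and finite-dimensional in each degree.

\item[(G2)] $\g$ acts on $\cG$ by operadic derivations which are coderivations of the coproduct. The element $L$ acts by the weight.

\item[(G3)] The map $\xi\mapsto\xi\alpha$ induces an isomorphism of weighted algebras
$$\Sym^+(H(\g)[-n-1])\xrightarrow{\ \sim\ }H\big(\Def(\e_n\to\cG)[-n]\big),$$
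where the weight on $\Sym^p$ is shifted by $1-p$.
\end{itemize}
Fact (G3) is [W, Theorem 1.3] in the form in which it is proved there. The complex is the symmetric algebra on its connected part, with product the disjoint union $\mu\otimes\mu$, and $\g[-n-1]$ maps quasi-isomorphically to the connected part.

\subsubsection{}\label{seccomm}
The complex $\Der(\hoe_n)$ is quasi-isomorphic to the part of $\Def(\e_n\to\e_n)[1]$ of arity at least $2$. The element of arity $1$ kills the central derivation which multiplies $\hoe_n(N)$ by $N-1$. So $H[n+1]$ is the quotient of the Lie algebra $H(\Der(\hoe_n))$ by this class. One may replace $\hoe_n$ here by any cofibrant model of $\e_n$; see [W, Section 2].

\section{Deformation theory of a morphism of operads $E_n\to P$ with an affine base}

\subsection{Affine objects and their linearization}
Fix an uncountable regular cardinal $\kappa$. Let $\cK\subset\Mod_\kk$ be the category of $\kappa$-compact modules. It is essentially small, and it is closed under tensor products and countable colimits. Let $I$ be the category of commutative algebras in $\cK$, with no connectivity condition. Put
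$$\cX=\Fun(I,\cS),\qquad \cV=\mathrm{Ind}(\cK^\op).$$
These are tensor categories; the product of $\cX$ is cartesian. The objects $\Spec R=\Map_I(R,-)$ of $\cX$ are called {\it affine}.

Let $j\colon\cK^\op\to\cV$ be the Yoneda embedding. The forgetful functor $I\to\cK$ is symmetric monoidal. So it induces a tensor functor
$$\Lambda\colon\cX\to\cV,\qquad \Lambda(\Spec R)=j(R).$$
The functor $F\mapsto j(F^\vee)$ on perfect modules extends to a fully faithful tensor functor $\Mod_\kk\to\cV$. Let $\Gamma\colon\cV\to\Mod_\kk$ be its right adjoint. It is lax symmetric monoidal, and $\Gamma j(M)=M^\vee$.

\begin{lemma}\label{lemaff}
\begin{itemize}
\item[(i)] Affine objects are closed under countable limits. The functor $\Lambda$ preserves totalizations of cosimplicial affine objects.
\item[(ii)] If $u$ is a map in $\cX$ and $\Lambda u$ is an equivalence, then $\uHom(u,Y)$ is an equivalence for every affine $Y$.
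\item[(iii)] The functor $X\mapsto X^\aff=\Spec\kk^X$ on finite spaces preserves finite products. The functor $\Lambda$ sends the natural map $X\to X^\aff$ to an equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Finite coproducts of commutative algebras are tensor products. Geometric realizations and sequential colimits are computed on the underlying modules. So $I$ is closed under these colimits, hence under all countable ones. Finally, both $\Spec$ and $j$ send colimits to limits.

(ii) For $X\in\cX$, let $O(X)$ be the limit of the algebras $R$ over all maps $\Spec R\to X$. Maps $X\to\Spec R'$ are the same as algebra maps $R'\to O(X)$. The underlying module of $O(X)$ is the module of maps $\Lambda X\to\one$ in $\cV$. Thus $\Map(u,Y)$ is an equivalence. Since $\Lambda$ is monoidal, the same holds for $u\times\Spec R$, for every $R$. This is the claim.

(iii) The first statement is the K\"unneth formula. For the second, both $X\mapsto X\otimes\one$ and $X\mapsto j(\kk^X)$ preserve finite colimits, and they agree on the point.
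\end{proof}

\subsection{The affine operad}
Write $A=A_\cX$, and define $A'\in\cM_\cX$ by $A'(r)=P(r)^\aff$. Composition with a product-preserving functor preserves algebras for the Day convolution. So Lemma \ref{lemaff}(iii) shows that $A'$ is a $P$-algebra, that $A\to A'$ is a map of $P$-algebras, and that
\begin{equation}\label{lambdaA}
\Lambda A'\simeq\Lambda A= A_\cV.
\end{equation}
Note that $\cM_\cX=\Fun(I,\cM_\cS)$. For $R\in I$, let $A'_R$ be the restriction of the diagram $A'$ to $I_{R/}$. Let $Q_P(R)$ be the endomorphism operad of $A'_R$. Then $Q_P$ is an operad in $\cX$ with components $\uHom(A'^{\otimes r},A')$, and there is a map $P\to Q_P$. For two operads in $\cX$, the object $\uMap(-,-)$ has as its value on $R$ the space of operad maps between their restrictions to $I_{R/}$.

\begin{lemma}\label{lemQ}
In arity $r$, the map $P\to Q_P$ is the map $P(r)\to P(r)^\aff$. The restriction map
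$$\uMap(Q_{E_n},Q_P)\to\uMap(E_n,Q_P)$$
is an equivalence of affine objects.
\end{lemma}

\begin{proof}
By \eqref{lambdaA}, $\Lambda$ sends $A^{\otimes r}\to A'^{\otimes r}$ to an equivalence. A morphism object in $\cM_\cX$ is an end of morphism objects in $\cX$, and $A'$ has affine values. So Lemma \ref{lemaff}(ii) and \eqref{yoneda} give
$$\uHom(A'^{\otimes r},A')\simeq\uHom(A^{\otimes r},A')\simeq P(r)^\aff.$$
This proves the first statement. In particular, $Q_P$ is contractible in arities $0$ and $1$.

Operads embed fully faithfully into dendroidal spaces [CHH]. For an operad $O$ with contractible $O(1)$, the value $O(T)$ on a tree $T$ is the product of the components of $O$ over the vertices of $T$. Hence $\uMap(O,Q_P)$ is the end of $\uHom(O(T),Q_P(T))$ over the countable category of trees. Each $Q_P(T)$ is affine, and $\Lambda$ sends $E_n(T)\to Q_{E_n}(T)$ to an equivalence. So the restriction map is an equivalence by Lemma \ref{lemaff}(ii). Its target is affine by Lemma \ref{lemaff}(i).
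\end{proof}

\subsection{The center as a loop object}

\begin{prop}\label{propdeloop}
There is an equivalence of $E_{n+1}$-algebras in $\cX$
$$\ZZ_\cX(A')\simeq\Omega^{n+1}\uMap(E_n,Q_P).$$
\end{prop}

\begin{proof}
Put $\cD=\Fun(I,\Cat_n(\cM_\cS))$. It receives a tensor functor from $\cX$. Applying Section \ref{secGH} at each object of $I$, we get a fully faithful symmetric monoidal functor $\BB^n\colon\Alg_n(\cM_\cX)\to\cD_{\one/}$. Let
$$Y=\uHom(\BB^nA',\BB^nA')\in\cX$$
be the monoid of endomorphisms of $\BB^nA'$ in $\cD$.

We first identify $Y$. Since $A'(0)$ is contractible, so is the space of objects of each value of $\BB^nA'$. Thus pointed and unpointed endomorphisms of $\BB^nA'$ agree, and $Y(R)$ is the monoid of $E_n$-algebra endomorphisms of $A'_R$. All of them are invertible, because $\uHom(A',A')$ is contractible. Moreover, $\Map(E_n,Q_P(R))$ is the space of $E_n$-algebras whose underlying object is equivalent to $A'_R$. Therefore $Y\simeq\Omega\,\uMap(E_n,Q_P)$ as monoids.

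Next we compare $\Omega^nY$ with the center. Let $Y'\to Y$ be the $(n-1)$-connected cover at the identity, taken at each object of $I$. It is a map of monoids, so $Y'$ acts on $\BB^nA'$ in $\cD$. An action of a monoid on a pointed object of $\cD$ is the same as an action in the monoidal category $\cD_{\one/}$. By full faithfulness, the associative algebra $\Omega^nY'=\Omega^nY$ in $\Alg_n(\cX)$ acts on $A'$. By (Z1) we get a map of $E_{n+1}$-algebras
$$\theta\colon\Omega^nY\to\ZZ_\cX(A').$$

Let $B\in\Alg_n(\cX)$ be grouplike, with $n$-fold delooping $X$. By (Z1) and full faithfulness, maps $B\to\ZZ_\cX(A')$ are the same as maps $X\otimes\BB^nA'\to\BB^nA'$ under $\BB^nA'$. These are the pointed maps $X\to Y$, that is, the maps $B\to\Omega^nY$. So $\Map(B,\theta)$ is an equivalence.

It remains to see that $\ZZ_\cX(A')$ is itself grouplike. By (Z2), its points over $R$ are the module endomorphisms of $A'_R$. They are invertible, again because $\uHom(A',A')$ is contractible.
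\end{proof}

\subsection{Linearization of the center}

\begin{prop}\label{propbase}
There is an equivalence of $E_{n+1}$-algebras
$$\Gamma\Lambda\,\ZZ_\cX(A')\simeq\ZZ(P).$$
Under it, the projection $\ZZ(P)\to\kk$ is induced by the map $\ZZ_\cX(A')\to *$.
\end{prop}

\begin{proof}
Let $U$ be the algebra associated with $A'$ in (Z2). For a $U$-module $M$ there is a natural map
$$c_M\colon\Lambda\,\uHom_U(M,A')\to\uHom_{\Lambda U}(\Lambda M,\Lambda A').$$
Call $M$ {\it good} if $\uHom_U(M,A')$ is affine and $c_M$ is an equivalence. By Lemma \ref{lemaff}(i), good modules are closed under geometric realizations.

The free module $M=U\otimes A'^{\otimes r}$ is good. Indeed, $\uHom_U(M,A')=P(r)^\aff$ by Lemma \ref{lemQ}. The composite of $c_M$ with the equivalence $P(r)\otimes\one\to\Lambda P(r)^\aff$ is the structure map
$$P(r)\otimes\one\to\uHom(A_\cV^{\otimes r},A_\cV),$$
which is an equivalence by \eqref{yoneda}.

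Let $\mathcal T\subset\cM_\cX$ be the smallest class which contains $A'^{\otimes r}$ for all $r\ge0$ and is closed under geometric realizations. Then $U\otimes N$ is good for every $N\in\mathcal T$. The class $\mathcal T$ is closed under tensor products. By induction on $j$, it contains $U_j=|A'\otimes U_{j-1}^{\otimes\bullet}\otimes A'|$, and so it contains $U$. The bar resolution
$$A'\simeq|U\otimes U^{\otimes\bullet}\otimes A'|$$
now shows that $A'$ is good.

The algebra $\Lambda\ZZ_\cX(A')$ acts on $\Lambda A'\simeq A_\cV$. By (Z1), this gives a map of $E_{n+1}$-algebras $\Lambda\ZZ_\cX(A')\to\ZZ_\cV(A_\cV)$. By (Z2) its underlying map is $c_{A'}$, so it is an equivalence.

The functor $\cM_{\Mod_\kk}\to\cM_\cV$ is a fully faithful tensor functor which sends $A_\kk$ to $A_\cV$. Hence $\Gamma\ZZ_\cV(A_\cV)$ has the universal property (Z1) of $\ZZ_\kk(A_\kk)=\ZZ(P)$. All these identifications commute with evaluation on the unit, and $\uHom(\one,A')=*$. This gives the last statement.
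\end{proof}

\section{The action of the derivations of $\cP$}

We use the notation of Section \ref{secT}.

\begin{prop}\label{propder}
There is a map of dg Lie algebras
$$\Der(\cP)\to\CH(Z)[n+1],\qquad D\mapsto\widehat D,$$
whose composite with $\varepsilon$ is the natural map $D\mapsto D\alpha$.
\end{prop}

\begin{proof}
By (T1), the counital bar coalgebra of $Z$ is $\Sym(\mathfrak b[1])$. As a graded coalgebra it does not depend on $\alpha$. Let $\delta_\alpha$ be its differential, and let $\delta_0$ be the differential for the zero Maurer--Cartan element.

For $x\in V\subset\mathfrak b$, let $\iota_x$ be the multiplication by $x$ on $\Sym(\mathfrak b[1])$. This is the coderivation with constant term $x$ and no other Taylor coefficients. The operators $\iota_x$ commute with each other, and $\iota_\alpha$ has degree $0$. The Cartan formulas give
$$[\delta_0,\iota_\alpha]=\iota_{d_0\alpha}+\mathrm{ad}_\alpha,\qquad [\mathrm{ad}_\alpha,\iota_\alpha]=\iota_{[\alpha,\alpha]}.$$

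Put $\tau=\exp([-,\iota_\alpha])$. It is an automorphism of the graded Lie algebra of those coderivations on which $[-,\iota_\alpha]$ is nilpotent. By the Maurer--Cartan equation and (T1),
$$\tau(\delta_0)=\delta_0+\mathrm{ad}_\alpha+\iota_{d_0\alpha+\frac12[\alpha,\alpha]}=\delta_\alpha.$$

A derivation $D$ of $\cP$ acts on $V$, and so defines a linear coderivation, also denoted by $D$. The structure for $\alpha=0$ is natural in $\cP$. Hence this assignment preserves brackets, and $[\delta_0,D]=[d_0,D]$. It follows that $\widehat D=\tau(D)$ defines a map of dg Lie algebras to the coderivations with differential $[\delta_\alpha,-]$. Finally, $[D,\iota_\alpha]$ is the constant coderivation given by $D\alpha$, and so $\widehat D=D+[D,\iota_\alpha]$ has the required constant term.
\end{proof}

\section{The commutator and the cup product}

In this section all complexes are weighted. In particular, $H$ denotes the weighted cohomology $\Sym^+(H(\g)[-n-1])$.

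\subsection{The convolution structure for a Hopf operad}
Let $\cO$ be one of the Hopf operads $\e_n$ and $\cG$, with $\cO(0)=\kk$, and let $C=\cO^*$. Let $K(\cO)$ be the cobar construction on the part of $C$ of positive arity, operadically shifted so that $K(\e_n)=\hoe_n$. For a map of operads $\alpha\colon K(\cO)\to\cR$, put
$$Z(\cO,\cR)=\Def(K(\cO)\to\cR)[-n]=\prod_{N\ge1}\big(\cO(N)\otimes\cR(N)\otimes\kk[-n]^{\otimes N}\big)^{\Sigma_N}.$$
Here $\cO(N)\otimes\cR(N)$ stands for $\Hom(C(N),\cR(N))$. For $\cO=\e_n$, the following construction is the one used in [T] and [Sh, Section 5.2].

\begin{lemma}\label{lemconv}
The complex $Z(\cO,\cR)$ is a $K(\cO)$-algebra, naturally in $(\cO,\cR,\alpha)$ and compatibly with extension of scalars. On the cohomology of $Z(\e_n,\e_n)$, the operation $\mu$ is the cup product and the operation $\lambda$ is zero.
\end{lemma}

\begin{proof}
Put $V=Z(\cO,\cR)[n]$, and let $u\in V$ be the operadic unit. The differential of $V$ is $x\mapsto d'x+\alpha\star x$, where
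$$d'x=d_0x-(-1)^{|x|}x\star\alpha.$$
The pair $(V,d')$ is a dg algebra over the convolution operad.

The multiplication $C\otimes C\to C$ is a map of cooperads. Therefore $c\mapsto\alpha_c=\alpha(c\cdot-)$ is a twisting morphism from $C$ to the convolution operad. So $d'$ and the operations $\alpha_c$ define a differential on the cofree counital $C$-coalgebra on $V$, completed by arity.

Conjugate this differential by the translation by $u$. (Translation is dual to the automorphism of a free unital $\cO$-algebra which adds constants to the generators.) For $c\in C(r)$, the new Taylor coefficient is
$$
(x_1,\dots,x_r)\mapsto\sum_{s\ge0}\frac1{s!}\,\alpha_{p_s^*c}(x_1,\dots,x_r,\underbrace{u,\dots,u}_{s}),
$$
with the extra terms $d'u$ for $r=0$ and $d'x_1$ for $c=1\in C(1)$. Here $p_s\colon\cO(r+s)\to\cO(r)$ inserts the nullary operation in the last $s$ inputs. The sum converges in the arity filtration.

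The constant term is $d'u+\alpha=0$. The coefficient for $1\in C(1)$ is the differential of $V$. Hence the remaining coefficients define a $K(\cO)$-algebra structure on $V[-n]$. Naturality is visible from the formula.

For $\cO=\cR=\e_n$ we have $\alpha=\mu\otimes\lambda+\lambda\otimes\mu$. The formula shows that $\mu$ acts by $\mu\otimes\mu$, and that $\lambda$ acts by $(x,y)\mapsto\alpha(x,y)$. Up to sign, the latter operation is the boundary of the operation $(x,y)\mapsto x\star y$.
\end{proof}

\subsection{The commutator with a generator}
Let $\chi\colon\g\to\kk$ be the character with $\chi(L)=1$ and $\chi(\GC_n^2)=0$.

\begin{prop}\label{propleib}
The inclusion $H(\g)\subset H[n+1]$ preserves brackets. For $\xi\in H(\g)$ of degree $|\xi|$ and $x,y\in H$, one has
\begin{equation}\label{leib}
[\xi,xy]=[\xi,x]\,y+(-1)^{|\xi||x|}x\,[\xi,y]-\chi(\xi)\,xy.
\end{equation}
\end{prop}

\begin{proof}
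Put $K=K(\cG)$. By (G1), only finitely many trees contribute to each arity and weight of $K$. So $K\to\hoe_n\to\e_n$ are quasi-isomorphisms, and $K$ is finite-dimensional in each arity, weight and degree. The operad $K$ is cofibrant, and up to the operadic shift it is dual to the bar construction $\mathrm{Bar}(\cG)$.

Consider $Z(\cG,K)$ for $\alpha=\id$. Exchanging the roles of the two tensor factors gives
\begin{equation}\label{flip}
Z(\cG,K)=\Def\big(\mathrm{Cobar}\,\mathrm{Bar}(\cG)\to\cG\big)[-n],
\end{equation}
since both complexes are twisted by the canonical element of $\cG\otimes K$. Under the same exchange, the maps
$$Z(\cG,K)\to Z(\cG,\e_n)\leftarrow Z(\e_n,\e_n)$$
become the standard quasi-isomorphisms relating \eqref{flip}, $\Def(\e_n\to\cG)[-n]$ and $\Def(\e_n\to\e_n)[-n]$. The operation $\mu\otimes\mu$ is unchanged by the exchange. So by Lemma \ref{lemconv}, the operad $H(K)=\e_n$ acts on the cohomology $H$ of \eqref{flip} with $\mu$ the cup product and $\lambda=0$.

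By (G2), $\g$ acts on $\cG$ and on $K$, and hence diagonally on \eqref{flip}. We describe this action in two ways.

First, $\g$ acts by derivations on the cofibrant operad $\mathrm{Cobar}\,\mathrm{Bar}(\cG)$, and the projection to $\cG$ is equivariant. The derivation defined by a cocycle $\xi$ represents the class $\xi\alpha$ of (G3). So $H(\g)\to H[n+1]$ preserves brackets, and the diagonal action of $\xi$ on $H$ is $[\xi,-]$.

Second, $\xi$ preserves the Hopf structure of $\cG$. Apply the naturality in Lemma \ref{lemconv} to the automorphism $1+\epsilon\xi$ over the graded dual numbers. We obtain, in cohomology,
$$\xi\big(\mu(x,y)\big)=\mu(\xi x,y)+(-1)^{|\xi||x|}\mu(x,\xi y)+(\xi\mu)(x,y),$$
where $\xi\mu\in H(K)(2)$.

The generator $\mu$ of $K(2)$ is dual to the graph with one edge, so it has weight $-1$. The generator $\lambda$ is dual to the graph with no edges, so it has weight $0$. Therefore $L\mu=-\mu$. A class $\xi\in H(\GC_n^2)$ has positive weight, so $\xi\mu$ is a multiple of $\lambda$, which acts by zero. This proves \eqref{leib}.
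\end{proof}

\subsection{The Hertling--Manin identity}
Let $S$ be a non-unital graded commutative algebra. Call a bracket $b$ of degree $-n-1$ on $S$ {\it coisotropic} if there exist a graded $\e_{n+2}$-algebra $\widetilde S$, a map of commutative algebras $\varepsilon\colon\widetilde S\to S$ whose kernel is closed under the bracket, and a linear section $\sigma$ of $\varepsilon$, such that
$$b(x,y)=\varepsilon\{\sigma x,\sigma y\}.$$

\begin{lemma}\label{lemHM}
Suppose that a graded subspace $W$ generates $S$. Two coisotropic brackets which agree on $W\otimes S$ are equal.
\end{lemma}

\begin{proof}
The elements $\sigma(xy)-\sigma x\cdot\sigma y$ lie in the kernel of $\varepsilon$. Hence
$$\varepsilon\big\{\sigma(xy)-\sigma x\cdot\sigma y,\ \sigma(zw)-\sigma z\cdot\sigma w\big\}=0.$$
Expanding by the Leibniz rule, we get
\begin{align*}
b(xy,zw)={}&x\,b(y,zw)\pm y\,b(x,zw)+b(xy,z)\,w\pm b(xy,w)\,z\\
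&-x\,b(y,z)\,w\pm x\,b(y,w)\,z\pm y\,b(x,z)\,w\pm y\,b(x,w)\,z,
\end{align*}
with signs that depend only on the degrees.

Now compare the two brackets on a product of $p$ generators and a product of $q$ generators. If $p=1$ or $q=1$, they agree by the assumption and skew-symmetry. Otherwise the identity above reduces the comparison to smaller values of $p+q$.
\end{proof}

\begin{prop}\label{propcois}
The commutator on $H$ is coisotropic.
\end{prop}

\begin{proof}
Take $Z=\Def(\hoe_n\xrightarrow{\id}\hoe_n)[-n]$, so that $H(Z)=H$. Put $\widetilde S=H(\CH(Z))$. By (T3), $\varepsilon\colon\widetilde S\to H$ is a map of algebras. Its kernel is the image of the cohomology of a dg Lie subalgebra, so it is closed under the bracket.

Choose a linear section $x\mapsto D_x$ of the surjection $H(\Der(\hoe_n))\to H[n+1]$ of Section \ref{seccomm}, and put $\sigma x=\widehat{D}_x$. By Proposition \ref{propder}, $\varepsilon\sigma=\id$ and $\varepsilon\{\sigma x,\sigma y\}$ is the image of $[D_x,D_y]$. This is $[x,y]$.
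\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

\subsection{}
We prove parts (i) and (ii) of Theorem \ref{thm1}. Put
$$G=\uMap(Q_{E_n},Q_{E_n}),\qquad M_P=\uMap(Q_{E_n},Q_P).$$
By Lemma \ref{lemQ} and Propositions \ref{propdeloop} and \ref{propbase}, there are equivalences of $E_{n+1}$-algebras
\begin{equation}\label{main}
\ZZ(E_n)\simeq\Gamma\Lambda(\Omega^{n+1}G),\qquad \ZZ(P)\simeq\Gamma\Lambda(\Omega^{n+1}M_P).
\end{equation}
The base points are the identity and the point given by $E_n\to P$.

Composition makes $G$ a monoid and $M_P$ a right $G$-module in the cartesian category of pointed objects of $\cX$. The functor $\Omega^{n+1}$ from this category to $\Alg_{n+1}(\cX)$ preserves products. So $\Omega^{n+1}G$ is an object of
$$\Alg_1(\Alg_{n+1}(\cX))\simeq\Alg_{n+2}(\cX),$$
and $\Omega^{n+1}M_P$ is a module over it in $\Alg_{n+1}(\cX)$. The lax symmetric monoidal functor $\Gamma\Lambda$ carries these structures to the algebras in \eqref{main}.

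The map $\Omega^{n+1}G\to*$ gives an $E_{n+2}$-augmentation. By Proposition \ref{propbase}, its fiber is the shifted deformation complex. \qed

\subsection{}
We prove Theorem \ref{thm1}(iii). The monoid $G$ is affine, so its formal completion at the identity is a formal group. Let $\mathfrak t$ be its dg Lie algebra [L2]. For a connective artinian algebra $R$ with augmentation ideal $\mathfrak m$, the fiber of the split map $G(R)\to G(\kk)$ has homotopy groups $H^{-i}(\mathfrak t\otimes\mathfrak m)$, $i>0$. Up to sign, the Samelson product on them is the Lie bracket.

The Lie algebra $H(\mathfrak t)$ is not abelian. To see this, let $G$ act on the arity $2$ component $(S^{n-1})^\aff$ of $Q_{E_n}$. This gives a map from $H(\mathfrak t)$ to the cohomology of the derivations of the Sullivan model of $S^{n-1}$. The latter is a non-abelian Lie algebra of dimension $2$. It is spanned by the Euler derivation and by the derivative with respect to the odd generator. The first class lifts to $H(\mathfrak t)$ because $E_n$ is formal as a Hopf operad ([Fr] for $n=2$, [FW1] for $n\ge3$), and rescaling $\lambda$ preserves the Hopf structure of $\e_n$. The second lifts because it comes from $\pi_*(SO(n))\otimes\kk$, and $SO(n)$ acts on $E_n$.

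Choose homogeneous $a,b\in H(\mathfrak t)$ with $[a,b]\ne0$. Let $R=\kk[\epsilon]/(\epsilon^3)$, with $\epsilon$ of large even homological degree. Then $a\epsilon$ and $b\epsilon$ are homotopy classes of $G(R)$ of degrees greater than $n+1$, and their Samelson product is non-zero. Thus the $(n+2)$-fold delooping of $\Omega^{n+1}G(R)$ has a non-zero Whitehead product.

Write $\Omega^{n+1}G=\Spec O$, so that $\ZZ(E_n)=O^\vee$. The functor $\Lambda$ gives a map of $E_{n+2}$-spaces
\begin{equation}\label{units}
\Omega^{n+1}G(R)=\Map_I(O,R)\to\Map_{\Mod_\kk}(O,R)=\Omega^\infty(\ZZ(E_n)\otimes R),
\end{equation}
which takes values in the units. The algebra $O$ is a suspension in augmented commutative algebras. In characteristic $0$ it is therefore free. Restriction to its generators is a left inverse of \eqref{units}, so \eqref{units} is injective on homotopy groups.

Hence the $(n+2)$-fold delooping of the units of $\ZZ(E_n)\otimes R$ has a non-zero Whitehead product. If the structure extended to an $E_{n+3}$-structure, this delooping would be a loop space. This is a contradiction. \qed

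\subsection{}
We prove Theorem \ref{thm2}. The operad $\e_{n+2}$ is the composition product of the commutative operad and the shifted Lie operad, so it is a free right module over the latter. Therefore $\mathfrak h\mapsto\Sym^+(\mathfrak h[-n-1])$ is the derived left adjoint of the forgetful functor from homotopy $(n+2)$-algebras to homotopy Lie algebras. By (T3), the map of Proposition \ref{propder} extends to a morphism
$$\phi\colon\Sym^+(\Der(\cP)[-n-1])\to\CH(Z).$$
This proves (i).

For (ii), perform this construction in weighted complexes, with $\cP=\cG$, and restrict it along $\g\to\Der(\cG)$. In cohomology, $\varepsilon\phi$ is the algebra map which extends $\xi\mapsto\xi\alpha$. It is an isomorphism by (G3).

Now complete. A series of homogeneous multilinear maps on $Z$, with weights bounded below, defines a multilinear map on $\widehat Z$. This gives a map of $\Br_{n+2}$-algebras from the completion of $\CH(Z)$ to $\CH(\widehat Z)$, which commutes with $\varepsilon$. Since completion is exact, we obtain an action of $\widehat{\Sym}{}^+(\g[-n-1])$ on $\widehat Z$ whose composite with $\varepsilon$ is a quasi-isomorphism. So $\widehat Z$ is the restriction of this $(n+2)$-algebra. Finally, $\e_n\to\cG$ induces a quasi-isomorphism of $\hoe_{n+1}$-algebras $\Def(\e_n\to\e_n)[-n]\to\widehat Z$. \qed

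\subsection{}
We prove Theorem \ref{thm3}. Both sides of \eqref{jacobi} are continuous for the arity filtration, so we may work in $S=\Sym^+(H(\g)[-n-1])$. Denote the right-hand side by $b(x,y)$.

The bracket $b$ is coisotropic. Indeed, adjoin an invertible variable $t$ of degree $0$, with
$$\{\xi,t\}=\chi(\xi)\,t,\qquad\{t,t\}=0.$$
Since $\chi$ is a character, $\widetilde S=S[t,t^{-1}]$ is an $\e_{n+2}$-algebra. Let $\varepsilon$ be the evaluation at $t=1$. Its kernel $(t-1)\widetilde S$ is closed under the bracket. Put $\sigma x=t^{1-p}x$ for $x$ of polynomial degree $p$. We have $\{x,t\}=(x\overleftarrow\partial)\,t$ and $\{t,y\}=-t\,\overrightarrow\partial y$. So the Leibniz rule gives
$$\{t^{1-p}x,\,t^{1-q}y\}=t^{2-p-q}\,b(x,y),$$
as required.

Let $\xi\in H(\g)$, and let $y$ have polynomial degree $q$. Proposition \ref{propleib} and induction on $q$ give
$$[\xi,y]=\{\xi,y\}-(q-1)\chi(\xi)\,y=b(\xi,y).$$
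The commutator is coisotropic by Proposition \ref{propcois}. By Lemma \ref{lemHM} it equals $b$. This proves \eqref{jacobi}.

Finally, by \eqref{leib},
$$[L,xy]-[L,x]\,y-x\,[L,y]=-xy.$$
The right-hand side is non-zero if $x$ and $y$ are linearly independent generators, for instance $L$ and a non-zero one-loop class of $\GC_n^2$ (see [W, Theorem 1.3]). So the cup product and the commutator violate the Leibniz rule, which holds in the cohomology of every homotopy $(n+2)$-algebra. \qed

\end{document}
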